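\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[Lindel\"of theorem for harmonic mappings]{A short proof of the Lindel\"of theorem for quasiconformal harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quasiconformal harmonic mapping of the unit disk onto a Jordan domain. A theorem of Kalaj says that $\arg(\partial_\varphi f(z)/z)$ extends continuously to the unit circle exactly when the boundary of the domain is $C^1$. We prove this with one explicit superharmonic function and Fatou's lemma. The proof uses no Muckenhoupt weights, no distortion theorems and no absolute continuity of the boundary function. Separately, we give a short proof of Kalaj's $A_\infty$ theorem for chord-arc domains.
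\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Quasiconformal mappings}
Let $K\ge1$ and $k=(K-1)/(K+1)$. A sense-preserving homeomorphism $f\in W^{1,2}_{loc}$ between plane domains is \emph{$K$-quasiconformal} (q.c.) if $|f_{\bar z}|\le k|f_z|$ almost everywhere. We write $\mathbf U$ for the unit disk, $\mathbf T$ for its boundary, $\mathbf U^*=\mathbf U\setminus\{0\}$ and $z=re^{i\varphi}$. A q.c.\ mapping of $\mathbf U$ onto a Jordan domain extends to a homeomorphism of the closures \cite[Ch.~I, \S8]{LV}. The extension is again called $f$.

\subsection{Harmonic mappings}
Throughout, $f$ is a $K$-q.c.\ harmonic mapping of $\mathbf U$ onto the inner domain $\Omega$ of a Jordan curve $\gamma$, which is oriented by $t\mapsto f(e^{it})$. Thus $f=a+\overline b$ with $a,b$ analytic and $|b'|\le k|a'|$, and
\begin{equation}\label{poisson}
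f(z)=\int_0^{2\pi}P(z,t)f(e^{it})\,dt,\qquad P(z,t)=\frac{1-|z|^2}{2\pi|e^{it}-z|^2}.
\end{equation}
The Jacobian of an injective harmonic mapping has no zeros (Lewy \cite{Le}), so $a'\ne0$ in $\mathbf U$. Put $\Lambda=|a'|+|b'|$. The singular values $|a'|\pm|b'|$ of $Df$ lie in $[\Lambda/K,\Lambda]$. In particular
\begin{equation}\label{qc}
|\partial_rf|\le\Lambda\le \frac Kr\,|\partial_\varphi f|\qquad\text{in }\mathbf U^*.
\end{equation}
The study of this class goes back to Martio \cite{Ma}. For its Lipschitz and bi-Lipschitz theory see \cite{Pa,K1,K2,BM}.

\subsection{The Lindel\"of theorem}
We write $\gamma\in C^1$ if $\gamma$ has a continuously differentiable arc-length parametrization. Equivalently, near each of its points $\gamma$ is a rotated graph of a $C^1$ function. The domain $\Omega$ then lies locally on one side of that graph. The following result is classical \cite{Li}; see also \cite[\S3.2]{Po}, and \cite{GMR} for a proof by quasiconformal methods.

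\begin{proposition}\label{classical}
If $f$ is conformal, then $\gamma\in C^1$ if and only if $\arg f'$ extends continuously to $\overline{\mathbf U}$.
\end{proposition}

The usual proof rests on the harmonicity of the argument of a nonvanishing analytic function. This is lost for harmonic $f$.

\subsection{Lavrentiev theorem and Muckenhoupt weights}
A rectifiable Jordan curve is \emph{chord-arc} with constant $M$ if any two of its points $\xi_1,\xi_2$ are joined on it by an arc of length at most $M|\xi_1-\xi_2|$. Let $w_I$ denote the mean of a function $w$ over an arc $I\subset\mathbf T$. A weight $w$ belongs to $A_\infty$ if
\begin{equation}\label{ainf}
w_I\le C\exp\big((\log w)_I\big)\qquad\text{for all arcs }I.
\end{equation}
This is equivalent to Muckenhoupt's condition $A_p$ for some $p$, to Gehring's reverse H\"older inequality, and to the $A_\infty$ equivalence of $w\,dt$ and $dt$ \cite{CF,Hr}. By Lavrentiev's theorem \cite{La,JK}, $|f'|\in A_\infty$ when $f$ is conformal and $\gamma$ is chord-arc.

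\subsection{New proofs}
Our purpose is to give an elementary proof of the following theorem of Kalaj \cite{K3}.

\begin{theorem}\label{lindel}
Let $f$ be a q.c.\ harmonic mapping of $\mathbf U$ onto the inner domain of a Jordan curve $\gamma$. Then
$$U(z)=\arg\frac{\partial_\varphi f(z)}{z}$$
has a single-valued smooth branch in $\mathbf U^*$. It extends continuously to $\mathbf T$ if and only if $\gamma\in C^1$. In that case
$$U(e^{i\varphi})=\beta(\varphi)-\varphi,$$
where $\beta(\varphi)$ is a continuous determination of the tangent angle of $\gamma$ at $f(e^{i\varphi})$.
\end{theorem}

\begin{remark}
For conformal $f$ we have $U=\arg f'+\pi/2$, which gives Proposition~\ref{classical}. That proposition is not used below.
\end{remark}

In \cite{K3}, Theorem~\ref{lindel} is derived from the next result, which takes up most of that paper. We do not need it for Theorem~\ref{lindel}, but we include a short independent proof.

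\begin{theorem}\label{lavr}
Let $f$ be a q.c.\ harmonic mapping of $\mathbf U$ onto the inner domain of a chord-arc curve. Then $f$ is absolutely continuous on $\mathbf T$, and $w(t)=|\partial_tf(e^{it})|$ belongs to $A_\infty$.
\end{theorem}

As in \cite{K3}, we regard $\partial_\varphi f(z)$ as a positive multiple of a weighted average of the unit tangents of $\gamma$. The difficulty is to show that the weights concentrate at $\zeta\in\mathbf T$ as $z\to\zeta$. The new observation is that a failure of concentration forces $f(r\zeta)-f(\zeta)=O((1-r)^2)$, and that a simple barrier excludes this. Section~2 contains these two steps, and Section~3 the proofs of the theorems.

Barriers and Hopf's lemma were applied to q.c.\ harmonic mappings in \cite{K1,K2} for $C^2$ and $C^{1,1}$ targets, and in \cite[Appendix~C]{KZ} for Dini-smooth targets. Our barrier needs only a tangent at one point. The computation with its power is of the kind made for $|f|^q$ by Koji\'c and Pavlovi\'c \cite{KP}. Lower H\"older bounds for $C^1$ targets appear in \cite{K4} under an extra hypothesis on $b$, but there they are consequences of Theorem~\ref{lindel}. The two easy parts of Theorem~\ref{lindel}, the existence of the branch and the necessity of $\gamma\in C^1$, follow \cite{K3} and \cite[\S3.2]{Po}. For Theorem~\ref{lavr} we keep the Jensen inequality idea of \cite{JK,K3}, but use the Poisson kernel at a suitable point instead of passing to subdomains.

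\section{Auxiliary results}

\begin{lemma}\label{barrier}
Let $\gamma\in C^1$ and $\zeta\in\mathbf T$. There is $c>0$ such that
$$|f(r\zeta)-f(\zeta)|\ge c(1-r)^{3/2}\qquad\text{for all $r<1$ close to $1$.}$$
\end{lemma}

\begin{proof}
Translate and rotate $\Omega$ so that $f(\zeta)=0$ and, near $0$, $\Omega$ lies above a graph tangent to the real axis. Put $\eta=1/(48K^2)$. Then $G(\xi)=\operatorname{Im}\xi+\eta|\xi|$ is positive for $\xi\in\Omega$ near $0$. Hence
$$g=G\circ f=\operatorname{Im}f+\eta|f|$$
satisfies $0<g\le2|f|$ in a small disk $B=\{|z-z_0|<\rho\}$, where $z_0=(1-\rho)\zeta$. It is smooth there, because $f\neq0$ in $\mathbf U$.

Since $|\nabla G|\ge1-\eta\ge1/2$, we have $|\nabla g|\ge\Lambda/(2K)$. Since $f$ is harmonic,
$$|f|\,\Delta|f|\le\tfrac12\Delta|f|^2=|f_x|^2+|f_y|^2\le2\Lambda^2 .$$
Therefore $g\Delta g=\eta g\Delta|f|\le4\eta\Lambda^2\le\frac13|\nabla g|^2$ in $B$, and so
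$$\Delta\big(g^{2/3}\big)=\tfrac23\,g^{-4/3}\big(g\Delta g-\tfrac13|\nabla g|^2\big)\le0 .$$
Thus $g^{2/3}$ is positive and superharmonic in $B$. By the minimum principle in the annulus $\rho/2<|z-z_0|<\rho$, it is at least $c_1\log(\rho/|z-z_0|)$ there, for some $c_1>0$. At $z=r\zeta$ with $1-r<\rho/2$ this gives $(2|f(r\zeta)|)^{2/3}\ge c_1(1-r)/\rho$.
\end{proof}

Suppose that $\gamma$ is rectifiable, and let $\psi(t)$ be the length of $\gamma$ from $f(1)$ to $f(e^{it})$. Then $d\psi$ is a finite positive measure, of mass $L$ say. Since $\partial_\varphi P=-\partial_tP$, differentiation of \eqref{poisson} and integration by parts give
\begin{equation}\label{rep}
\partial_\varphi f(z)=\int_0^{2\pi}P(z,t)\,df(e^{it}),\qquad |df(e^{it})|=d\psi(t),
\end{equation}
where the integral is a Stieltjes integral. Put
$$Q(z)=\int_0^{2\pi}\frac{d\psi(t)}{|e^{it}-z|^2}\in(0,\infty],\qquad |z|\le1 .$$
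By \eqref{rep}, $|\partial_\varphi f(z)|\le(1-r)Q(z)$ in $\mathbf U$.

\begin{lemma}\label{blow}
Let $\gamma\in C^1$ and $\zeta\in\mathbf T$. Then $Q(z)\to\infty$ as $z\to\zeta$, $z\in\mathbf U$.
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to show that $Q(\zeta)=\infty$. Suppose not. Since $|e^{it}-\zeta|\le2|e^{it}-r\zeta|$, we have $Q(r\zeta)\le4Q(\zeta)$. So by \eqref{qc},
$$|\partial_rf(r\zeta)|\le8KQ(\zeta)(1-r),\qquad 1/2\le r<1 .$$
Integration gives $|f(r\zeta)-f(\zeta)|\le4KQ(\zeta)(1-r)^2$, contrary to Lemma~\ref{barrier}.
\end{proof}

\begin{remark}
The argument in the arXiv version of \cite{K3} passes through a positive lower bound for $(1-r^2)Q(z)$. Such a bound can fail. For the conformal mapping with $f'(z)=1/\log\frac3{1-z}$ the curve $\gamma$ is $C^1$, while $d\psi$ has a continuous density vanishing at $t=0$. The weaker Lemma~\ref{blow} is all that is needed.
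\end{remark}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{lindel}]
In $\mathbf U^*$ we have
$$\frac{\partial_\varphi f}{z}=ia'(1-m),\qquad m=\frac{\overline{zb'}}{za'},\qquad |m|\le k<1 .$$
The function $ia'$ has an analytic logarithm in $\mathbf U$, and $\operatorname{Re}(1-m)>0$. So $U=\operatorname{Im}\log(ia')+\operatorname{Arg}(1-m)$ is a smooth branch.

\smallskip
a) Let $\gamma\in C^1$. Then $df(e^{it})=e^{i\beta(t)}d\psi(t)$, where the unit tangent $e^{i\beta(t)}$ is a continuous function of $e^{it}$. Fix $\zeta=e^{is}$. By \eqref{rep},
\begin{equation}\label{average}
\frac{2\pi\,\partial_\varphi f(z)}{(1-r^2)Q(z)}-e^{i\beta(s)}
=\frac1{Q(z)}\int_0^{2\pi}\frac{e^{i\beta(t)}-e^{i\beta(s)}}{|e^{it}-z|^2}\,d\psi(t).
\end{equation}
Given $\varepsilon>0$, choose $\delta>0$ so that $|e^{i\beta(t)}-e^{i\beta(s)}|\le\varepsilon$ when $|e^{it}-\zeta|\le2\delta$. For $|z-\zeta|<\delta$ the right side of \eqref{average} has modulus at most
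$$\varepsilon+\frac{2L}{\delta^2Q(z)}.$$
By Lemma~\ref{blow} it follows that \eqref{average} tends to $0$ as $z\to\zeta$. Hence $e^{iU(z)}\to e^{i(\beta(s)-s)}$.

Small disks about $\zeta$ meet $\mathbf U^*$ in connected sets, so $U$ itself has a limit at $\zeta$, equal to $\beta(s)-s$ modulo $2\pi$. As this holds at every point of $\mathbf T$, the limits define a continuous extension of $U$, and $U(e^{is})+s$ is a continuous determination of the tangent angle.

\smallskip
b) Let $U$ extend continuously to $\mathbf T$, and define $\beta(t)=U(e^{it})+t$. Fix $s$ and $0<\varepsilon<\pi/2$. For $t$ near $s$ and $r$ near $1$, the vector $\partial_tf(re^{it})$ has argument $U(re^{it})+t$, so it lies in the closed convex cone
$$S=\{\rho e^{i\theta}:\rho\ge0,\ |\theta-\beta(s)|\le\varepsilon\}.$$
Integrating in $t$ and letting $r\to1$, we get $f(e^{it_2})-f(e^{it_1})\in S$ for $t_1<t_2$ near $s$. This chord is nonzero because $f$ is injective on $\mathbf T$. Thus, for every $s$, its direction tends to $e^{i\beta(s)}$ as $t_1,t_2\to s$.

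Now fix $s_0$ and rotate $\Omega$ so that $\beta(s_0)=0$. Then $x(t)=\operatorname{Re}f(e^{it})$ is strictly increasing near $s_0$, so $\gamma$ is locally a graph $y=h(x)$. The limit of the chord directions gives $h'(x(s))=\tan\beta(s)$ for $s$ near $s_0$. Hence $h'$ is continuous and $\gamma\in C^1$.
\end{proof}

The remaining proof uses two standard facts.

\begin{itemize}
\item[(A)] If $F'\in H^1(\mathbf U)$, then $F$ is continuous in $\overline{\mathbf U}$ and absolutely continuous on $\mathbf T$, with $\partial_tF(e^{it})=ie^{it}F'(e^{it})$ a.e. Moreover $\log|F'(z)|\le\int_0^{2\pi}P(z,t)\log|F'(e^{it})|\,dt$. See \cite[Ch.~2 and 3]{Du}.
\item[(B)] A q.c.\ mapping $f$ of $\mathbf U$ onto a chord-arc domain has a q.c.\ extension to the plane \cite[Ch.~II, \S8]{LV}. It is therefore quasisymmetric \cite[Ch.~3]{AIM}: for each $\lambda$ there is $C_\lambda$ such that $|z_1-z_3|\le\lambda|z_1-z_2|$ implies $|f(z_1)-f(z_3)|\le C_\lambda|f(z_1)-f(z_2)|$.
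\end{itemize}

\begin{proof}[Proof of Theorem~\ref{lavr}]
Constants below do not depend on the arcs. As in \cite{Pa}, \eqref{qc} and \eqref{rep} give $\int_0^{2\pi}\Lambda(re^{i\varphi})\,d\varphi\le KL/r$, so $a',b'\in H^1$. By (A), $f$ is absolutely continuous on $\mathbf T$, $w\ge(1-k)|a'|$ a.e., and
\begin{equation}\label{jensen}
\log\big((1-k)|a'(z)|\big)\le\int_0^{2\pi}P(z,t)\log w(t)\,dt,\qquad z\in\mathbf U .
\end{equation}
For an arc $J$, splitting $f(J)$ into two halves of equal length shows that
\begin{equation}\label{length}
\operatorname{diam}f(J)\le\int_Jw\le2M\operatorname{diam}f(J).
\end{equation}
Let $2J$ be the concentric arc of length $\min(2|J|,2\pi)$. By \eqref{length} and (B), $\int_{2J}w\le D\int_Jw$ for a constant $D$.

Fix an arc $I$ with midpoint $\zeta$, and put $z_1=(1-|I|/8)\zeta$, $z_2=(1-|I|/16)\zeta$. All of $I$ lies within $10|z_1-z_2|$ of $z_1$. By \eqref{length}, (B) and the mean value inequality, some $z\in[z_1,z_2]$ satisfies
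$$w_I\le C|f(z_1)-f(z_2)|/|I|\le C|a'(z)| .$$
With $v=w/w_I$, inequality \eqref{jensen} now gives $\int_0^{2\pi} P(z,t)\log v\,dt\ge-C$.

Let $I_0=I$ and $I_j=2I_{j-1}$. Then $v_{I_j}\le D^j$. Also $P(z,t)$ is comparable to $1/|I|$ on $I$, and is at most $C2^{-j}/|I_j|$ on $I_j\setminus I_{j-1}$. By the concavity of $\log(1+x)$,
$$\int_0^{2\pi}P(z,t)\log^+v\,dt\le C\sum_{j\ge0}2^{-j}\log(1+D^j)\le C .$$
Subtracting, we get $\int_0^{2\pi} P(z,t)\log^+(1/v)\,dt\le C$. Hence
$$\log w_I-(\log w)_I\le\big(\log^+(1/v)\big)_I\le C,$$
which is \eqref{ainf}.
\end{proof}

\end{document}
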